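\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Retracts of $\N^*$ and $\ell_\infty/c_0$]
{Retracts of $\N^*$ and the Banach space $\ell_\infty/c_0$\\ when the continuum is large}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that it is consistent, with any possible value of the continuum $\cc$, that the Banach space $\ell_\infty/c_0$ is isomorphic to its $\ell_\infty$-sum, is primary and has the Schroeder--Bernstein property. Drewnowski and Roberts obtained these conclusions from the continuum hypothesis. In our models $\ell_\infty/c_0$ is moreover isomorphic to $\ell_\infty(\lambda)/c_0(\lambda)$ for every cardinal $\lambda$ with $2^\lambda=\cc$. This settles the isomorphic version of the Katowice problem: consistently, the spaces $C(\omega^*)$, $C(\omega_1^*)$, $C(\omega_2^*),\dots$ are all isomorphic. Both results come from a method of forcing quotients of power set algebras to be retracts of $\wp(\N)/\Fin$. We also show that the conclusions which Brech and Koszmider reached about $\ell_\infty$-sums in the Cohen model do not follow from the hypothesis that $\cc$ is not a Kunen cardinal.
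\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is \emph{primary} if in every decomposition $X=A\oplus B$ one of the summands is isomorphic to $X$. It has the \emph{Schroeder--Bernstein property} if it is isomorphic to each of its complemented subspaces which contains a complemented copy of $X$. Drewnowski and Roberts \cite{DR} showed that $\ell_\infty/c_0$ has both properties under the Continuum Hypothesis (CH). Starting from a retraction of $\N^*=\beta\N\setminus\N$ which Negrepontis \cite{Neg} had built under CH, they proved that $\ell_\infty/c_0$ is isomorphic to its $\ell_\infty$-sum $\ell_\infty(\ell_\infty/c_0)$, and then applied Pe\l czy\'nski's decomposition method.

Later work showed how this argument can break down when CH fails. The retraction does not exist in the Cohen model \cite{Dow1}, and under the Proper Forcing Axiom even its linear substitute does not exist \cite{Dow2}. Brech and Koszmider \cite{BK} proved that in the Cohen model $\ell_\infty/c_0$ contains no copy of $\ell_\infty(c_0(\omega_2))$, $\ell_\infty(c_0(\cc))$ or $\ell_\infty(\ell_\infty/c_0)$, and is isomorphic neither to a space $\ell_\infty(X)$ nor to $\ell_\infty(\ell_\infty/c_0)/c_0(\ell_\infty/c_0)$. We know of no earlier proof that $\ell_\infty/c_0$ is primary, or is an $\ell_\infty$-sum, in any model where CH fails. (Results on these topics were announced with sketches of proofs in \cite{Grzech}; see \cite{BK} for their status.)

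Here we construct such models, and find in them isomorphisms which CH forbids. For cardinals $\mu\geq1$ and $\omega\leq\theta\leq\lambda$, let $J(\mu,\lambda,\theta)$ be the ideal of those subsets of $\mu\times\lambda$ which meet every $\{\alpha\}\times\lambda$ in fewer than $\theta$ points. Our main result (Theorem \ref{main}) is that for every infinite cardinal $\kappa$ with $\kappa^\omega=\kappa$ there is a ccc forcing extension in which $\cc=\kappa$ and the following hold:
\begin{enumerate}[(a)]
\item the Stone space of $\wp(\Delta)/J$ is homeomorphic to a retract of $\N^*$ whenever $J$ is an analytic ideal on $\Delta=\N$, and whenever $J=J(\mu,\lambda,\theta)$, $\Delta=\mu\times\lambda$ and $2^{|\Delta|}=\cc$;
\item $\ell_\infty/c_0$ is isomorphic to $\ell_\infty(\ell_\infty/c_0)$, and more generally to the $\ell_\infty$-sum of $\lambda$ copies of itself whenever $2^\lambda=\cc$;
\item $\ell_\infty/c_0$ is primary and has the Schroeder--Bernstein property;
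\item $\ell_\infty/c_0$ is isomorphic to $\ell_\infty(\lambda)/c_0(\lambda)$ whenever $2^\lambda=\cc$;
\item $\ell_\infty/c_0$ is isomorphic to $\ell_\infty(\ell_\infty/c_0)/c_0(\ell_\infty/c_0)$;
\item $\ell_\infty/c_0$ is isomorphic to $C(U(\lambda))$, where $U(\lambda)$ is the space of uniform ultrafilters on $\lambda$, whenever $2^\lambda=\cc$ and $\operatorname{cf}(\lambda)=\omega$.
\end{enumerate}
The work lies in (a), from which the other statements follow by the decomposition method. The condition $2^\lambda=\cc$ cannot be relaxed, since the spaces compared with $\ell_\infty/c_0$ in (b), (d) and (f) have density $2^\lambda$. If $\kappa^{<\kappa}=\kappa$, the condition holds in the extension for all infinite $\lambda<\cc$. If instead $\kappa$ is the continuum of the ground model, no value $2^\lambda$ is changed. Thus (a)--(f) are compatible with every behaviour of the continuum function.

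Statement (d) is related to the Katowice problem of Turza\'nski, which asks whether the remainders $\lambda^*=\beta\lambda\setminus\lambda$ of two different infinite discrete cardinals can be homeomorphic (see \cite{CDHV,HvM}). By the Banach--Stone theorem, this asks whether two of the spaces $\ell_\infty(\lambda)/c_0(\lambda)=C(\lambda^*)$ can be isometric. Balcar and Frankiewicz \cite{BF,Fr} excluded this for all pairs other than $\omega$, $\omega_1$. The isomorphic classification turns out to be entirely different. If we start from GCH and a regular $\kappa$, then in our extension
$$C(\lambda^*)\text{ and }C(\nu^*)\text{ are isomorphic}\quad\Longleftrightarrow\quad 2^\lambda=2^\nu$$
for all infinite $\lambda$ and $\nu$. So all the spaces $C(\lambda^*)$ with $\omega\leq\lambda<\cc$ are isomorphic, although $\cc$ is as large as we please. Each of the corresponding remainders is homeomorphic to a retract of any other. This is not a matter of cardinal arithmetic: $C(\omega_2^*)$ contains $\ell_\infty(c_0(\omega_2))$, so by \cite{BK} it does not even embed into $\ell_\infty/c_0$ in a Cohen model where $2^{\omega_2}=\cc$. Statement (f) stands in the same relation to the uniform version of the Katowice problem discussed in \cite{HvM}.

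It was asked in \cite{BK} whether the results of that paper can be obtained axiomatically, in the manner of \cite{KM,Tod}. The hypothesis used in \cite{KM} to refute the isometric universality of $\ell_\infty/c_0$ is that $\cc$ is not a Kunen cardinal. We show that this hypothesis implies none of the five conclusions of \cite{BK} listed above (Theorem \ref{kunen}). In the other direction, (a)--(f) are consistent with a large continuum and the isometric universality of $\ell_\infty/c_0$ (Theorem \ref{universal}).

Our forcing is a version of the generic embedding of a Boolean algebra into $\wp(\N)/\Fin$ due to Baumgartner, Frankiewicz and Zbierski \cite{BFZ}, which goes back to Laver's work on linear orders \cite{Laver}. Proving the ccc by passing to conditions whose finite parts have a common length is also part of that method; see \cite{BM} for a recent instance. An embedding, however, gives only a subspace, while the decomposition method needs a projection. The new ingredient is Lemma \ref{key}: every homomorphism from the generically embedded algebra into any quotient $\wp(\Delta)/J$ extends over $\wp(\N)/\Fin$. The extension is neither forced nor built by transfinite recursion. It is obtained in one step from a family of ultrafilters on the ground model algebra of names, and for this reason the size of $\cc$ plays no role.

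Our results do not decide whether $\ell_\infty/c_0$ is primary in the Cohen model itself, or whether (b) is consistent with Martin's Axiom and the negation of CH.

Section 2 contains the facts which need no forcing, including the derivation of (b)--(f) from (a). Section 3 proves the consistency of (a), and Section 4 deals with universality and Kunen cardinals.

We follow \cite{Kunen} for forcing and \cite{Kop} for Boolean algebras. A natural number $n$ is identified with $\{0,\dots,n-1\}$, and a subset of $\N$ with its characteristic function. Ideals on sets are proper, homomorphisms preserve the unit, and $[A]$ is the class of a set $A$ modulo the relevant ideal. A Boolean algebra $\mathbb B$ is a \emph{retract} of $\mathbb C$ if there are homomorphisms $i:\mathbb B\to\mathbb C$ and $r:\mathbb C\to\mathbb B$ with $r\circ i=\mathrm{id}$. By Stone duality, (a) says that the algebras $\wp(\Delta)/J$ in question are retracts of $\wp(\N)/\Fin$. For an ideal $J$ on $\Delta$ we put
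$$c_0(J)=\{x\in\ell_\infty(\Delta):\{\xi:|x(\xi)|>\varepsilon\}\in J\text{ for every }\varepsilon>0\}.$$
Then $\ell_\infty(\Delta)/c_0(J)$ is isometric to the space of continuous functions on the Stone space of $\wp(\Delta)/J$. Finally, $X\sim Y$ means that the Banach spaces $X$ and $Y$ are isomorphic.

\section{Facts on retracts and decompositions of $\ell_\infty/c_0$}

If $\mathbb B$ is a retract of $\mathbb C$, the two homomorphisms induce norm one operators between the spaces of continuous functions on the Stone spaces, and their composition is the identity. Hence the space corresponding to $\mathbb B$ is isometric to a $1$-complemented subspace of the space corresponding to $\mathbb C$. We use this without further comment.

\begin{lemma}\label{converse}
Let $J$ be an ideal on $\Delta$, let $(D_n)_{n\in\N}$ be a partition of $\Delta$ into members of $J$, and let $w_n$ be an ultrafilter on $\Delta$ containing $D_n$. If every member of $J$ belongs to only finitely many $w_n$, then $\wp(\N)/\Fin$ is a retract of $\wp(\Delta)/J$.
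\end{lemma}
\begin{proof}
The homomorphism $A\mapsto\bigcup_{n\in A}D_n$ sends finite sets into $J$. The homomorphism $Z\mapsto\{n:Z\in w_n\}$ sends members of $J$ to finite sets and is a left inverse of the first one.
\end{proof}

The next lemma is the decomposition argument of \cite{DR}.

\begin{lemma}\label{pelczynski}
Let $X=\ell_\infty/c_0$ and suppose that $X$ contains a complemented copy of $\ell_\infty(X)$. Then $X\sim\ell_\infty(X)$, and $X$ is primary and has the Schroeder--Bernstein property.
\end{lemma}
\begin{proof}
If $X\sim\ell_\infty(X)\oplus F$, then
$$X\sim\ell_\infty(X)\oplus\ell_\infty(X)\oplus F\sim\ell_\infty(X)\oplus X\sim\ell_\infty(X).$$
Consequently, whenever $X=Y\oplus Y'$, we have
$$X\sim\ell_\infty(Y)\oplus\ell_\infty(Y')\sim Y\oplus\ell_\infty(Y)\oplus\ell_\infty(Y')\sim Y\oplus X.$$
If also $Y\sim X\oplus Y''$, then $Y\sim X\oplus X\oplus Y''\sim X\oplus Y\sim X$. This is the Schroeder--Bernstein property. Primariness now follows from the ZFC theorem of \cite{DR} that in every decomposition $X=A\oplus B$ one of the summands contains a complemented copy of $X$.
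\end{proof}

\begin{theorem}\label{consequences}
Statement \textup{(a)} implies statements \textup{(b)--(f)}.
\end{theorem}
\begin{proof}
Let $X=\ell_\infty/c_0$ and let $2^\lambda=\cc$. The natural quotient map from $\ell_\infty(\lambda\times\N)$ onto the $\ell_\infty$-sum of $\lambda$ copies of $X$ has kernel $c_0(J(\lambda,\omega,\omega))$. By (a), this sum is isometric to a complemented subspace of $X$. Taking $\lambda=\omega$ and applying Lemma \ref{pelczynski}, we get (c).

By the Schroeder--Bernstein property, it remains to check that each of the other spaces is isomorphic to a complemented subspace of $X$ and contains a complemented copy of $X$. For the sum in (b) this is now clear. The space in (d) corresponds to the ideal $J(1,\lambda,\omega)$, and restriction to a countably infinite subset of $\lambda$ projects it onto a copy of $X$.

Let $\Fin\times\Fin$ be the Borel ideal of those subsets of the countable set $\N\times\N$ which have only finitely many infinite vertical sections. The natural map from $\ell_\infty(\N\times\N)$ onto $\ell_\infty(X)/c_0(X)$ has kernel
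$$\{x:\lim_n\limsup_k|x(n,k)|=0\}=c_0(\Fin\times\Fin).$$
So (e) follows from (a) and Lemma \ref{converse}, applied to $D_n=\{n\}\times\N$ and nonprincipal ultrafilters $w_n$.

In (f) we may assume that $\lambda>\omega$. The space $C(U(\lambda))$ corresponds to the ideal $J(1,\lambda,\lambda)$. Partition $\lambda$ into infinite sets $D_n$ whose cardinalities strictly increase to $\lambda$, and let $w_n$ be generated by a uniform ultrafilter on $D_n$. Again (a) and Lemma \ref{converse} apply.
\end{proof}

We shall obtain retractions from the following criterion. For an element $x$ of a Boolean algebra, $x^1$ denotes $x$ and $x^0$ its complement. A family is \emph{centered} if all its finite meets are nonzero.

\begin{lemma}\label{criterion}
Let $\pi:\mathbb A\to\mathbb C$ be a surjective homomorphism of Boolean algebras, let $x_\gamma\in\mathbb A$ for $\gamma<\kappa$, and let $J$ be an ideal on $\Delta$. Suppose that $y_\xi\in2^\kappa$ and $F_\xi\subseteq\mathbb A$, for $\xi\in\Delta$, satisfy:
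\begin{enumerate}
\item $F_\xi\cup\{x_\gamma^{y_\xi(\gamma)}:\gamma<\kappa\}$ is centered for every $\xi$;
\item if $\pi(x)=0$, then for all $\xi$ outside some member of $J$ there is an element of $F_\xi$ disjoint from $x$.
\end{enumerate}
Then there is a homomorphism $r:\mathbb C\to\wp(\Delta)/J$ such that $r(\pi(x_\gamma))=[\{\xi:y_\xi(\gamma)=1\}]$ for all $\gamma<\kappa$.
\end{lemma}
\begin{proof}
Extend the family in (1) to an ultrafilter $u_\xi$ of $\mathbb A$, and put $R(x)=\{\xi:x\in u_\xi\}$. Then $R:\mathbb A\to\wp(\Delta)$ is a homomorphism and $R(x_\gamma)=\{\xi:y_\xi(\gamma)=1\}$. By (2), $R$ maps the kernel of $\pi$ into $J$. Hence $r(\pi(x))=[R(x)]$ is well defined.
\end{proof}

\section{The forcing and the retractions}

Fix an uncountable cardinal $\kappa$. A \emph{pattern} is a finite partial function from $\kappa$ to $2$. A family of patterns with domains contained in an ordinal $\gamma$ is \emph{coherent on $\gamma$} if
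\begin{itemize}
\item it contains the empty pattern and is closed under restrictions, and
\item for every $\beta<\gamma$, each of its members extends to a member whose domain contains $\beta$.
\end{itemize}
For example, if $(c_\beta)_{\beta<\gamma}$ are elements of a nontrivial Boolean algebra, then the patterns $\tau$ with $\bigwedge_{\beta\in\dom\tau}c_\beta^{\tau(\beta)}\neq0$ form a coherent family.

We define a finite support iteration $(\PP_\gamma)_{\gamma\leq\kappa}$ with iterands $\dot\QQ_\gamma$, and write $\PP=\PP_\kappa$. A condition is a function $p$ with finite domain such that $p|\gamma\Vdash p(\gamma)\in\dot\QQ_\gamma$ for $\gamma\in\dom p$. We have $q\leq p$ if $\dom q\supseteq\dom p$ and $q|\gamma\Vdash q(\gamma)\leq p(\gamma)$ for all $\gamma\in\dom p$. (This amounts to adjoining a new largest element to each iterand.) The generic filter on $\PP_\gamma$ is denoted by $G_\gamma$, and $G=G_\kappa$.

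At stage $\gamma$ we have, in $V[G_\gamma]$, sequences $a_\beta\in2^\N$ for $\beta<\gamma$ and a coherent family $\A_\gamma$ on $\gamma$. We start with $\A_0=\{\emptyset\}$ and take unions at limit stages. \emph{Still in $V[G_\gamma]$}, we choose a coherent family $\A_{\gamma+1}$ on $\gamma+1$ whose members with domain contained in $\gamma$ are exactly those of $\A_\gamma$. For the moment the names for these families are arbitrary. The members of $\A_\kappa$ are called \emph{admissible}. Thus $G_\gamma$ decides the admissibility of every pattern with domain contained in $\gamma+1$.

We think of the $a_\beta$ as the rows of a matrix and write $a^m$ for its $m$-th column, so that $a^m(\beta)=a_\beta(m)$. In $V[G_\gamma]$, let $\QQ_\gamma$ consist of the pairs $(\sigma,t)$ such that $\sigma\in2^{<\omega}$, $t$ is a finite subset of $\gamma$, and
$$a^m|t\text{ is admissible for every }m\geq|\sigma|.$$
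Put $(\sigma',t')\leq(\sigma,t)$ if $\sigma'\supseteq\sigma$, $t'\supseteq t$, and
$$(a^m|t)\cup\{(\gamma,\sigma'(m))\}\text{ is admissible whenever }|\sigma|\leq m<|\sigma'|.$$
This relation is transitive because restrictions of admissible patterns are admissible. Let $a_\gamma$ be the union of the first coordinates of the generic filter on $\QQ_\gamma$. The next lemma, proved along with the recursion, shows that $a_\gamma\in2^\N$.

\begin{lemma}\label{columns}
For every $\gamma<\kappa$ the following hold.
\begin{enumerate}
\item For $n\in\N$ and finite $s\subseteq\gamma$, the pairs $(\sigma,t)$ with $|\sigma|\geq n$ and $t\supseteq s$ are dense in $\QQ_\gamma$.
\item If $(\sigma,t)$ belongs to the generic filter on $\QQ_\gamma$, then $\sigma\subseteq a_\gamma$ and $a^m|(t\cup\{\gamma\})$ is admissible for all $m\geq|\sigma|$.
\item For finite $s\subseteq\gamma+1$, the pattern $a^m|s$ is admissible for all but finitely many $m$.
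\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\gamma$. Let $(\sigma,t)\in\QQ_\gamma$. By (3) for smaller ordinals there is $n'\geq\max(n,|\sigma|)$ such that $a^m|(t\cup s)$ is admissible for all $m\geq n'$. For $|\sigma|\leq m<n'$ the pattern $a^m|t$ is admissible, so by coherence it has an admissible extension to $t\cup\{\gamma\}$. Use the values of these extensions at $\gamma$ to extend $\sigma$ to a sequence $\sigma'$ of length $n'$. Then $(\sigma',t\cup s)\leq(\sigma,t)$, which proves (1).

For (2), given $m\geq|\sigma|$, use (1) to find an extension of $(\sigma,t)$ in the generic filter whose first coordinate has length greater than $m$. Finally, (3) follows from (1) and (2).
\end{proof}

We need two kinds of conditions. A condition $p$ is \emph{determined} if for every $\gamma\in\dom p$ there are $\sigma^p_\gamma$, $t^p_\gamma$ and $K^p_\gamma$ in $V$ such that
\begin{itemize}
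\item $p(\gamma)$ is the canonical name for $(\sigma^p_\gamma,t^p_\gamma)$, and
\item $p|\gamma$ forces that $K^p_\gamma$ is the set of all admissible patterns with domain $t^p_\gamma\cup\{\gamma\}$.
\end{itemize}
By induction on $\gamma$, the determined conditions are dense in $\PP_\gamma$. Limit steps are trivial. If $p\in\PP_{\gamma+1}$ and $\gamma\in\dom p$, extend $p|\gamma$ so as to decide first $p(\gamma)$ and then the relevant finite set of patterns, and apply the inductive hypothesis to this extension.

A \emph{matrix} is a function $f:s\times n\to2$, where $s\subseteq\kappa$ is finite and nonempty and $n\geq1$. We call $n$ its \emph{length}. Let $p_f$ be the function with domain $s$ whose value at $\gamma$ is the canonical name for
$$\big(f(\gamma,\cdot),\ s\cap\gamma\big).$$
The columns of $f$ are not required to be admissible.

\begin{lemma}\label{matrices}
\leavevmode
\begin{enumerate}
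\item For every matrix $f$, $p_f$ is a condition, and it forces $\dot a_\gamma(m)=f(\gamma,m)$ for all $(\gamma,m)\in\dom f$. If $f\subseteq f'$ have the same length, then $p_{f'}\leq p_f$.
\item Let $p$ be determined and let $f:s\times n\to2$ be a matrix. Suppose that for every $\gamma\in\dom p$ we have $t^p_\gamma\cup\{\gamma\}\subseteq s$, $\sigma^p_\gamma\subseteq f(\gamma,\cdot)$, and
$$f(\cdot,m)|(t^p_\gamma\cup\{\gamma\})\in K^p_\gamma\quad\text{whenever }|\sigma^p_\gamma|\leq m<n.$$
Then $p_f\leq p$.
\item The conditions $p_f$ are dense in $\PP$, and $\PP$ is ccc. The same holds for every $\PP_\gamma$ with $\gamma>0$ and the matrices with $s\subseteq\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\dom f=s\times n$ and $\gamma\in s$, and assume inductively that $p_f|\gamma$ is a condition. It must force that $a^m|(s\cap\gamma)$ is admissible for all $m\geq n$. This is trivial if $s\cap\gamma$ is empty, and otherwise it is Lemma \ref{columns}(2) at the coordinate $\max(s\cap\gamma)$. So $p_f$ is a condition, and it clearly decides the $a_\gamma(m)$ as stated. In passing from $p_f$ to $p_{f'}$, at each $\gamma\in s$ the first coordinate stays the same and the second can only grow. Hence $p_{f'}\leq p_f$.

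(2) We show by induction on $\gamma$ that $p_f|\gamma\leq p|\gamma$. Suppose that this holds for some $\gamma\in\dom p$. Then $p_f|\gamma$ forces that all members of $K^p_\gamma$ are admissible. It also forces that $a^m|t^p_\gamma=f(\cdot,m)|t^p_\gamma$ for $m<n$. By the hypothesis on $f$, it therefore forces $(f(\gamma,\cdot),s\cap\gamma)\leq(\sigma^p_\gamma,t^p_\gamma)$. At other coordinates there is nothing to check.

(3) Let $p$ be determined. Choose a nonempty finite $s$ containing all the sets $t^p_\gamma\cup\{\gamma\}$, and choose $n\geq1$ with $n\geq|\sigma^p_\gamma|$ for all $\gamma\in\dom p$. Some extension of $p$ decides $a_\gamma(m)$ for all $(\gamma,m)\in s\times n$. By Lemma \ref{columns}(2), the matrix $f$ of these values satisfies the hypothesis of (2), and so $p_f\leq p$. This proves density.

Among uncountably many matrices, the $\Delta$-system lemma provides two, $f$ and $f'$, which have the same length and agree on their common rows. By (1), $p_{f\cup f'}$ extends both $p_f$ and $p_{f'}$. These arguments apply equally to each $\PP_\gamma$.
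\end{proof}

We come to the main lemma. It rests on the following observation. A determined condition in $G$ places only finitely many demands on a distant column, and every column which meets these demands is compatible with it, however inadmissible that column may be in other respects. The same remains true for finitely many such conditions at once.

\begin{lemma}\label{key}
In $V[G]$, let $J$ be an ideal on a set $\Delta$, and let $y_\xi\in2^\kappa$, for $\xi\in\Delta$, be such that
\begin{equation}\label{almost}
\{\xi\in\Delta:y_\xi|s\text{ is not admissible}\}\in J\quad\text{for every finite }s\subseteq\kappa.
\end{equation}
Then there is a homomorphism $r:\wp(\N)/\Fin\to\wp(\Delta)/J$ such that
$$r([a_\gamma])=[\{\xi:y_\xi(\gamma)=1\}]\quad\text{for all }\gamma<\kappa.$$
\end{lemma}
\begin{proof}
In $V$, let $\mathbb D$ be the Boolean completion of $\PP$, with canonical map $e:\PP\to\mathbb D\setminus\{0\}$. Let $\mathbb A=(\mathbb D^\N)^V$, with coordinatewise operations. For $\gamma<\kappa$, $p\in\PP$ and $n\in\N$, define $x_\gamma,z_{p,n}\in\mathbb A$ as follows: $x_\gamma(m)$ is the Boolean value of ``$\dot a_\gamma(m)=1$'', and
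$$z_{p,n}(m)=\begin{cases}0&\text{if }m<n,\\ e(p)&\text{if }m\geq n.\end{cases}$$

From now on we work in $V[G]$, where $\mathbb A$ is still a Boolean algebra. Let $\bar G$ be the ultrafilter of $\mathbb D$ generated by $e[G]$, and put
$$\pi(x)=[\{m\in\N:x(m)\in\bar G\}]\quad\text{for }x\in\mathbb A.$$
Then $\pi:\mathbb A\to\wp(\N)/\Fin$ is a homomorphism with $\pi(x_\gamma)=[a_\gamma]$. It is onto because every subset of $\N$ has a name.

Say that a determined condition $p\in G$ \emph{accepts} $\xi$ if $y_\xi|(t^p_\gamma\cup\{\gamma\})$ is admissible for all $\gamma\in\dom p$. Let
$$F_\xi=\{z_{p,n}:n\in\N,\ p\in G\text{ is determined and accepts }\xi\}.$$
We verify the two hypotheses of Lemma \ref{criterion}.

For (1), fix $\xi\in\Delta$, elements $z_{p_1,n_1},\dots,z_{p_k,n_k}$ of $F_\xi$, where each $p_j\in G$ is determined and accepts $\xi$, and a nonempty finite $s\subseteq\kappa$. Enlarge $s$ so that it contains $t^{p_j}_\gamma\cup\{\gamma\}$ for all $j\leq k$ and $\gamma\in\dom p_j$. Choose $m$ greater than all the $n_j$ and all the $|\sigma^{p_j}_\gamma|$. Define a matrix $f:s\times(m+1)\to2$ by
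$$f(\gamma,l)=\begin{cases}a_\gamma(l)&\text{if }l<m,\\ y_\xi(\gamma)&\text{if }l=m.\end{cases}$$
Being finite, $f$ belongs to $V$.

Let $p$ be one of the $p_j$ and let $\gamma\in\dom p$. Since $p\in G$, we have $\sigma^p_\gamma\subseteq f(\gamma,\cdot)$, and $K^p_\gamma$ is the actual set of admissible patterns with domain $t^p_\gamma\cup\{\gamma\}$. The restriction of $f(\cdot,l)$ to this domain belongs to $K^p_\gamma$ for $|\sigma^p_\gamma|\leq l<m$ by Lemma \ref{columns}(2), and for $l=m$ because $p$ accepts $\xi$. So Lemma \ref{matrices}(2), applied in $V$, gives $p_f\leq p$. Together with Lemma \ref{matrices}(1), this shows that
$$0<e(p_f)\leq\Big(\bigwedge_{j\leq k}z_{p_j,n_j}\wedge\bigwedge_{\gamma\in s}x_\gamma^{y_\xi(\gamma)}\Big)(m).$$
Hence the meet is nonzero in $\mathbb A$. Note that $p_f$ need not belong to $G$.

For (2), suppose that $\pi(x)=0$. There are $n\in\N$ and a determined $p\in G$ forcing that $x(m)\notin\bar G$ for all $m\geq n$. This means that $e(p)\wedge x(m)=0$ for all $m\geq n$, that is, $z_{p,n}\wedge x=0$. By \eqref{almost}, $p$ accepts all $\xi$ outside a member of $J$, and $z_{p,n}\in F_\xi$ for these $\xi$.

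Lemma \ref{criterion} now gives the required homomorphism.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$. There is a ccc forcing $\PP$, with a dense subset of cardinality $\kappa$, which forces $\cc=\kappa$ and statements \textup{(a)--(f)}. In the extension, $2^\lambda=(\kappa^\lambda)^V$ for every infinite cardinal $\lambda$.
\end{theorem}
\begin{proof}
We use the iteration described above. However the families $\A_{\gamma+1}$ are chosen, Lemma \ref{matrices} shows that $\PP$ is ccc and has a dense subset of cardinality $\kappa$. Since arbitrary new rows can be added to a matrix, the sequences $(a_{\delta+k}(0))_{k\in\N}$, for limit ordinals $\delta<\kappa$, are forced to be distinct. So $\cc\geq\kappa$ in $V[G]$. By counting nice names, we get
$$(\kappa^\lambda)^V\leq\cc^\lambda=2^\lambda\leq(\kappa^\lambda)^V$$
for every infinite $\lambda$. In particular $\cc=\kappa$. By Theorem \ref{consequences}, it remains to choose the families $\A_{\gamma+1}$ so that (a) holds.

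\medskip
\noindent\textit{Descriptions of ideals.}
Fix a universal analytic set $W\subseteq\wp(\N)\times\wp(\N)$ with a $\Sigma^1_1$ definition without parameters. A \emph{description} is an object $d$ of one of the following two kinds:
\begin{itemize}
\item a triple $d=(\mu,\lambda,\theta)$ of cardinals with $\mu\geq1$, $\omega\leq\theta\leq\lambda$ and $(\kappa^{\mu\cdot\lambda})^V=\kappa$; then $\Delta_d=\mu\times\lambda$ and $J_d=J(\mu,\lambda,\theta)$;
\item a set $d\subseteq\N$ such that the section $W_d$ is an ideal on $\N$; then $\Delta_d=\N$ and $J_d=W_d$.
\end{itemize}
In $V[G]$, every ideal mentioned in (a) has a description. The statements ``$d$ is a description'' and ``$b\in J_d$'' are absolute between those models $V[G_\gamma]$, $\gamma\leq\kappa$, which contain $d$ and $b$. For the first kind this holds because cardinals are preserved. For the second kind the two statements are $\Pi^1_2$ and $\Sigma^1_1$, so Shoenfield's theorem applies. Also, $|\Delta_d|<\operatorname{cf}(\kappa)$ by K\"onig's theorem.

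\medskip
\noindent\textit{Bookkeeping.}
At stage $\gamma$ we choose in $V[G_\gamma]$ a description $d_\gamma$ and a set $b_\gamma\subseteq\Delta_{d_\gamma}$, in such a way that
\begin{equation}\label{book}
\wp(\Delta_d)=\{b_\gamma:d_\gamma=d\}\quad\text{in $V[G]$, for every description }d\in V[G].
\end{equation}
To do so, let $M$ be the set of all matrices, which does not depend on the iteration. In $V$, consider the pairs $(u,v)$ such that either
\begin{itemize}
\item $u$ is a description of the first kind, $v\subseteq\Delta_u\times M$ and $|v|\leq|\Delta_u|$, or
\item $u$ and $v$ are countable subsets of $\N\times M$.
\end{itemize}
There are $\kappa$ such pairs. List them in a sequence of length $\kappa$ in which each occurs cofinally often. Write $v[\gamma]$ for the set of those $\xi$ such that $(\xi,f)\in v$ and $p_f\in G_\gamma$ for some $f$, and similarly for $u$ in the second case. If $(u,v)$ is the $\gamma$-th pair, let $(d_\gamma,b_\gamma)$ be $(u,v[\gamma])$ in the first case and $(u[\gamma],v[\gamma])$ in the second. If $u[\gamma]$ is not a description, use $((1,\omega,\omega),\emptyset)$ instead.

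By Lemma \ref{matrices}(3), every pair $(d,b)\in V[G]$ with $d$ a description and $b\subseteq\Delta_d$ is given by nice names coded by one of the pairs $(u,v)$. The matrices occurring in $(u,v)$ involve at most $|\Delta_d|$ ordinals, and these are bounded in $\kappa$. This proves \eqref{book}.

\medskip
\noindent\textit{Admissible patterns.}
For a pattern $\tau$ and a description $d$, put
$$B_d(\tau)=\Delta_d\cap\bigcap\{b_\gamma^{\tau(\gamma)}:\gamma\in\dom\tau,\ d_\gamma=d\},$$
with complements taken in $\Delta_d$. Declare $\tau$ admissible if $B_d(\tau)\notin J_d$ for every $d\in\{d_\gamma:\gamma\in\dom\tau\}$. If $\dom\tau\subseteq\gamma+1$, this can be evaluated in $V[G_\gamma]$, and by absoluteness the answer does not change later. The resulting families $\A_{\gamma+1}$ are coherent, because when a set outside $J_d$ is split into two parts, one of the parts is outside $J_d$. This completes the definition of $\PP$.

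\medskip
\noindent\textit{The embedding and the retraction.}
Work in $V[G]$, fix a description $d$, and let $S=\{\gamma<\kappa:d_\gamma=d\}$. Suppose that $\tau$ is a pattern with domain contained in $S$ and
$$\bigwedge_{\gamma\in\dom\tau}[b_\gamma]^{\tau(\gamma)}=0\quad\text{in }\wp(\Delta_d)/J_d.$$
Then $\tau$ is not admissible. By Lemma \ref{columns}(3), only finitely many columns $a^m$ extend $\tau$, so $\bigwedge_{\gamma\in\dom\tau}[a_\gamma]^{\tau(\gamma)}=0$ in $\wp(\N)/\Fin$. By \eqref{book} and Sikorski's extension criterion \cite[\S5]{Kop}, the formula $i([b_\gamma])=[a_\gamma]$, for $\gamma\in S$, defines a homomorphism
$$i:\wp(\Delta_d)/J_d\to\wp(\N)/\Fin.$$

By coherence and the compactness of $2^\kappa$, there is $y\in2^\kappa$ all of whose finite restrictions are admissible. For $\xi\in\Delta_d$ define $y_\xi\in2^\kappa$ by
$$y_\xi(\gamma)=\begin{cases}
1&\text{if $\gamma\in S$ and $\xi\in b_\gamma$},\\
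0&\text{if $\gamma\in S$ and $\xi\notin b_\gamma$},\\
y(\gamma)&\text{if }\gamma\notin S.\end{cases}$$
Let $s\subseteq\kappa$ be finite. For $d'\neq d$ we have $B_{d'}(y_\xi|s)=B_{d'}(y|s)\notin J_{d'}$. So if $y_\xi|s$ is not admissible, then $B_d(y_\xi|s)\in J_d$. But $\xi\in B_d(y_\xi|s)$. Hence all such $\xi$ lie in
$$\bigcup\{B_d(\tau):\tau\in2^s,\ B_d(\tau)\in J_d\},$$
which belongs to $J_d$. Thus \eqref{almost} holds, and Lemma \ref{key} gives a homomorphism $r:\wp(\N)/\Fin\to\wp(\Delta_d)/J_d$ with $r([a_\gamma])=[b_\gamma]$ for all $\gamma\in S$. By \eqref{book}, $r\circ i$ is the identity. This proves (a).
\end{proof}

If every pattern is declared admissible, then $p_{f'}\leq p_f$ exactly when $f\subseteq f'$, and $\PP$ simply adds $\kappa$ Cohen reals. So the models of \cite{BK}, where $\ell_\infty/c_0$ is not an $\ell_\infty$-sum, arise from the same construction with a different choice of admissible patterns.

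\section{Universality and Kunen cardinals}

The isomorphism between $\ell_\infty/c_0$ and its $\ell_\infty$-sum is compatible both with the isometric universality of $\ell_\infty/c_0$ and with its failure. For the first assertion we combine our construction with that of \cite{BFZ}.

\begin{theorem}\label{universal}
If $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$, the forcing in Theorem \ref{main} can be chosen so that, in addition, every Boolean algebra of cardinality at most $\cc$ embeds into $\wp(\N)/\Fin$, and every Banach space of density at most $\cc$ embeds isometrically into $\ell_\infty/c_0$.
\end{theorem}
\begin{proof}
Split $\kappa$ into two sets $S_0$ and $S_1$ of cardinality $\kappa$. At the stages in $S_0$, proceed as in Theorem \ref{main}. At the stages in $S_1$, build a continuous increasing chain of Boolean algebras $\mathbb C_\gamma$, where $\mathbb C_0=\{0,1\}$ and $\mathbb C_\gamma$ is generated by elements $c_\beta$, $\beta\in S_1\cap\gamma$.

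At a stage $\gamma\in S_1$, a bookkeeping function provides sets $L,U\subseteq\mathbb C_\gamma$ in $V[G_\gamma]$ such that $l\wedge u=0$ for all $l\in L$ and $u\in U$. Let $\langle L\rangle$ and $\langle U\rangle$ be the possibly improper ideals which they generate. Embed $\mathbb C_\gamma$ diagonally into
$$\mathbb C_{\gamma+1}=\mathbb C_\gamma/\langle U\rangle\times\mathbb C_\gamma/\langle L\rangle$$
and put $c_\gamma=(1,0)$. For $x\in\mathbb C_\gamma$, we have $x\leq c_\gamma$ if and only if $x\in\langle L\rangle$, and $x\wedge c_\gamma=0$ if and only if $x\in\langle U\rangle$. Since $\kappa^{<\kappa}=\kappa$, we can arrange as before that every such pair of subsets of $\mathbb C_\kappa$ in $V[G]$, of cardinality less than $\kappa$, is treated at some stage.

Call $\tau$ admissible if $\tau|S_0$ is admissible in the previous sense and the meet of the $c_\gamma^{\tau(\gamma)}$, $\gamma\in S_1\cap\dom\tau$, is nonzero. These families are coherent, and the proof of (a) is unchanged.

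Every algebra $\mathbb B\in V[G]$ of cardinality at most $\kappa$ embeds into $\mathbb C_\kappa$, one generator at a time. Indeed, let $h$ embed a subalgebra $\mathbb E$ of cardinality less than $\kappa$, and let $b\in\mathbb B$. Take a stage $\gamma$ treating
$$L=h[\{x\in\mathbb E:x\leq b\}],\qquad U=h[\{x\in\mathbb E:x\wedge b=0\}].$$
Then $b\mapsto c_\gamma$ extends $h$ to an embedding of the algebra generated by $\mathbb E$ and $b$.

By Lemma \ref{columns}(3), $c_\gamma\mapsto[a_\gamma]$ extends to a homomorphism $\mathbb C_\kappa\to\wp(\N)/\Fin$. To see that it is injective, extend a given admissible pattern $\tau$ to some $y\in2^\kappa$ all of whose finite restrictions are admissible. Lemma \ref{key}, applied to $y$ with a one-point set $\Delta$, gives a homomorphism sending $\bigwedge_{\gamma\in\dom\tau}[a_\gamma]^{\tau(\gamma)}$ to $1$. So this meet is nonzero.

Finally, the dual ball of a Banach space of density at most $\cc$ is a continuous image of a zero-dimensional compact space of weight at most $\cc$, and hence of $\N^*$. This gives an isometric embedding of the space into $C(\N^*)$.
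\end{proof}

A cardinal $\lambda$ is a \emph{Kunen cardinal} if every subset of $\lambda\times\lambda$ belongs to the $\sigma$-algebra generated by the rectangles $A\times B$. Every cardinal below a Kunen cardinal is again one. If $\cc$ is not a Kunen cardinal, then some Banach space of density $\cc$ does not embed isometrically into $\ell_\infty/c_0$ \cite[Theorem 3.5]{KM}. In the next proof we add a generic relation with countable conditions, a device used against universal spaces in \cite{BK2}.

\begin{theorem}\label{kunen}
Assume CH and let $\kappa=\kappa^\omega\geq\omega_2$. There is a cardinal preserving extension in which $\cc=\kappa$ is not a Kunen cardinal, $\ell_\infty/c_0$ is primary and has the Schroeder--Bernstein property, and
$$\ell_\infty/c_0\sim\ell_\infty(\ell_\infty/c_0)\sim\ell_\infty(\ell_\infty/c_0)/c_0(\ell_\infty/c_0).$$
In particular, $\ell_\infty(c_0(\cc))$ embeds into $\ell_\infty/c_0$ there.
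\end{theorem}
\begin{proof}
Let $\PP$ be as in Theorem \ref{main}, and let $\mathbb S$ be the forcing, defined in $V$, of countable partial functions from $\omega_2\times\omega_2$ to $2$. Let $G\times H$ be generic for $\PP\times\mathbb S$. The forcing $\mathbb S$ is $\sigma$-closed and, by CH, $\omega_2$-cc. The proof of Lemma \ref{matrices}(3) shows that $\PP$ remains ccc in $V[H]$. So cardinals are preserved.

By Easton's lemma \cite[Lemma 15.19]{Jech}, every countable sequence of ordinals in $V[G\times H]$ belongs to $V[G]$. Thus $\cc=\kappa$, the three Banach spaces in the statement are the same as in $V[G]$, and the isomorphisms between them survive. Lemma \ref{pelczynski}, applied in $V[G\times H]$, gives primariness and the Schroeder--Bernstein property. The last assertion holds because $c_0(\cc)$ embeds into $\ell_\infty/c_0$.

It remains to show that $E=\{(\alpha,\beta):(\bigcup H)(\alpha,\beta)=1\}$ is not in the $\sigma$-algebra generated by rectangles. If it were, countably many subsets of $\omega_2$ would suffice as the sides of these rectangles. They would define a function $g:\omega_2\to2^\N$ such that, for some Borel set $B\subseteq2^\N\times2^\N$,
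\begin{equation}\label{borel}
(\alpha,\beta)\in E\iff(g(\alpha),g(\beta))\in B.
\end{equation}
Suppose that $(p,q)$ forces \eqref{borel}. Since all reals lie in $V[G]$, we may assume that $\dot B$ is given by a $\PP$-name for a Borel code. For each $\alpha<\omega_2$, choose in $V$ a $\PP$-name $\dot x_\alpha$ and a condition $(p_\alpha,q_\alpha)\leq(p,q)$ forcing $\dot g(\alpha)=\dot x_\alpha$.

By CH and the $\Delta$-system lemma, the $q_\alpha$ are pairwise compatible for $\alpha$ in a set $I$ of cardinality $\omega_2$. By Hajnal's free set theorem \cite[Lemma 19.1]{HH}, we may also assume that, for distinct $\alpha,\beta\in I$, the ordinal $\beta$ is not a coordinate of any pair in $\dom q_\alpha$. By the ccc there are distinct $\alpha,\beta\in I$ such that $p_\alpha$ and $p_\beta$ have a common extension $p'$. We may take $p'$ to decide whether $(\dot x_\alpha,\dot x_\beta)\in\dot B$, a statement which is absolute between $V[G]$ and $V[G\times H]$. The pair $(\alpha,\beta)$ is not in the domain of $q_\alpha\cup q_\beta$. So this condition has an extension $q'$ which decides ``$(\alpha,\beta)\in\dot E$'' in the opposite way. Then $(p',q')$ forces the negation of \eqref{borel}, a contradiction. Hence neither $\omega_2$ nor $\cc$ is a Kunen cardinal.
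\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} B. Balcar and R. Frankiewicz, \emph{To distinguish topologically the spaces $m^*$. II}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{26} (1978), 521--523.

\bibitem{BM} N. Bannister and J. T. Moore, \emph{Merging $\lim^1\mathbf A\neq0$ with other nonvanishing constructions}, arXiv:2607.03995.

\bibitem{BFZ} J. E. Baumgartner, R. Frankiewicz and P. Zbierski, \emph{Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$}, Fund. Math. \textbf{136} (1990), 187--192.

\bibitem{BK2} C. Brech and P. Koszmider, \emph{On universal Banach spaces of density continuum}, Israel J. Math. \textbf{190} (2012), 93--110.

\bibitem{BK} C. Brech and P. Koszmider, \emph{$\ell_\infty$-sums and the Banach space $\ell_\infty/c_0$}, Fund. Math. \textbf{224} (2014), 175--185.

\bibitem{CDHV} D. Chodounsk\'y, A. Dow, K. P. Hart and H. de Vries, \emph{The Katowice problem and autohomeomorphisms of $\omega_0^*$}, Topology Appl. \textbf{213} (2016), 230--237.

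\bibitem{Dow1} A. Dow, \emph{Saturated Boolean algebras and their Stone spaces}, Topology Appl. \textbf{21} (1985), 193--207.

\bibitem{Dow2} A. Dow, \emph{PFA and complemented subspaces of $\ell_\infty/c_0$}, J. Log. Anal. \textbf{8} (2016).

\bibitem{DR} L. Drewnowski and J. W. Roberts, \emph{On the primariness of the Banach space $\ell_\infty/c_0$}, Proc. Amer. Math. Soc. \textbf{112} (1991), 949--957.

\bibitem{Fr} R. Frankiewicz, \emph{To distinguish topologically the spaces $m^*$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{25} (1977), 891--893.

\bibitem{Grzech} M. Grzech, \emph{Set theoretical aspects of the Banach space $l_\infty/c_0$}, Ann. Pure Appl. Logic \textbf{126} (2004), 301--308.

\bibitem{HH} A. Hajnal and P. Hamburger, \emph{Set Theory}, Cambridge University Press, 1999.

\bibitem{HvM} K. P. Hart and J. van Mill, \emph{Problems on $\beta\N$}, arXiv:2205.11204.

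\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kop} S. Koppelberg, \emph{Handbook of Boolean Algebras, Vol. 1}, North-Holland, 1989.

\bibitem{KM} M. Krupski and W. Marciszewski, \emph{Some remarks on universality properties of $\ell_\infty/c_0$}, Colloq. Math. \textbf{128} (2012), 187--195; arXiv:1207.3722.

\bibitem{Kunen} K. Kunen, \emph{Set Theory. An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Laver} R. Laver, \emph{Linear orders in $(\omega)^\omega$ under eventual dominance}, Logic Colloquium '78, North-Holland, 1979, 299--302.

\bibitem{Neg} S. Negrepontis, \emph{The Stone space of the saturated Boolean algebras}, Trans. Amer. Math. Soc. \textbf{141} (1969), 515--527.

\bibitem{Tod} S. Todorcevic, \emph{Embedding function spaces into $\ell_\infty/c_0$}, J. Math. Anal. Appl. \textbf{384} (2011), 246--251.

\end{thebibliography}

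\end{document}
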